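\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\begin{frontmatter}

\title{Nonexistence of further elliptic and elementary solutions to a generalized BBM equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Travelling waves of a generalized Benjamin-Bona-Mahony (BBM) equation with power $n\ge3$ are examined for closed forms, built from algebraic functions of any degree, quadratures, exponentials and Weierstrass functions. All solitary waves and kinks of closed form are determined, for every $n$ and every background. If the first integration constant vanishes, no smooth periodic wave has a closed form when $n$ is squarefree or sufficiently large. The latter result follows from a balancing principle for canonical heights.
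\end{abstract}

\end{frontmatter}

\section{Introduction}

The BBM equation describes long waves of small amplitude in a dispersive medium \cite{BBM}. Its travelling waves are elliptic functions or their degenerations. Many authors have sought similar formulae for the generalized equation
\begin{equation}\label{pde}
u_t+u_x+a\,u^nu_x+u_{xxx}=0,\qquad a\ne0,\quad n\in\mathbb{N}.
\end{equation}
For waves of nonzero speed, everything below also holds with $\pm u_{xxt}$ in place of $u_{xxx}$.

Wazwaz \cite{Waz} treated eq.~(\ref{pde}) by hyperbolic and trigonometric ansaetze, and Nickel \cite{Nic} unified most of them by means of Weierstrass' function $\wp$. Est\'evez, Kuru, Negro and Nieto \cite{Est} obtained elliptic waves for $n=1,2,4$ by factorization. Anco, Nayeri and Recio \cite{Anc} classified the nonperiodic waves on a nonzero background and described them by quadratures. Recently, Salas \cite{Sal} pointed out that the underlying curve generically has genus at least two for $n\ge3$, but that special elliptic or elementary waves may still occur.

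Neither the failure of an ansatz nor the genus excludes such waves, because a hyperelliptic integral may reduce to an elliptic one by a substitution of arbitrarily high degree \cite[ch.~7]{Bel}. For reduction to elementary functions, Masser and Zannier \cite{MZ} proved that a pencil of non-elementary integrals has only finitely many elementary members, apart from exceptions which they describe. Their theorem does not identify these members. In the present paper the exceptional sets are determined exactly: for all solitary waves and kinks of eq.~(\ref{pde}), and for two families of periodic waves at all but finitely many powers $n$. No bound on the degree of the substitution is assumed.

The results are stated in sec.~\ref{Outline}. A balancing principle is derived in subsec.~\ref{Balance}. Periodic and solitary solutions are treated in subsecs.~\ref{Periodic} and \ref{Solitary}. Consequences for ad-hoc methods are drawn in sec.~\ref{Relation}, and sec.~\ref{Summary} contains a summary and the cases left open.

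\section{Outline of the method}\label{Outline}

For $u=u(z)$, $z=x-ct$, two integrations of eq.~(\ref{pde}) give
\[
u'^2=-\frac{2a}{(n+1)(n+2)}\,u^{n+2}+(c-1)u^2+B_0u+C_0 .
\]
A complex rescaling of $z$ leads to the basic equation
\begin{equation}\label{basic}
u'^2=P(u)=u^N+Au^2+Bu+C,\qquad N=n+2 .
\end{equation}
Up to a common factor, $A$, $B$, $C$ are $c-1$, the first integration constant and the energy. They may be complex. The known solutions for $n\ge3$ \cite{Waz,Nic,Est} are, up to translation of $z$,
\begin{align}
u^n&=-A\sech^2\big(\tfrac n2\sqrt A\,z\big)\quad\big(u^n=4/(nz)^2\text{ if }A=0\big),&&B=C=0,\label{sol1}\\
u^2&=\frac{C}{\wp\big(z;\frac43A^2,-\frac8{27}A^3-4C^2\big)-\frac13A},&&n=4,\ B=0 .\label{sol2}
\end{align}

A function is said to have a \emph{closed form} if it belongs to the last member of a chain $\C=F_0\subset\dots\subset F_r$ of fields of meromorphic functions on a disc with $F_{i+1}=F_i(\phi,\phi')$. Here $\phi$ is algebraic over $F_i$, or is one of $\int\chi\,dz$, $e^\chi$, $\wp(\chi;g_2,g_3)$ with $\chi\in F_i$ and arbitrary constants $g_2,g_3$.

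\begin{theorem}\label{T1}
Let $n\ge3$, let the roots of $P$ be simple, and let $BC=0$. Put $m=n$ if $B=0$, and $m=2n$ if $C=0$. Then eq.~(\ref{basic}) has no nonconstant solution of closed form in either of the following cases:
\begin{itemize}
\item[(a)] $4\nmid m$, and there is no odd prime $p\mid m$ for which $-m$ is a square in $\Q_p$. This includes all squarefree $m$.
\item[(b)] $m\ge m_0$, where $m_0$ is an effectively computable absolute constant.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge3$ and let $P$ have a multiple root. Then eq.~(\ref{basic}) has a nonconstant solution of closed form if and only if $B=C=0$, or $n=4$ and $B=0$.
\end{theorem}

Both proofs start from the following criterion, which is essentially contained in \cite{NPT,KRS}.

\begin{lemma}\label{L1}
Let $P$ be any polynomial that is not a square, $X$ the smooth projective curve $y^2=P(u)$, and $\omega=du/y$. Suppose that $u'^2=P(u)$ has a nonconstant solution of closed form. Then $\omega=df$ or $\omega=\lambda\,df/f$ with $f\in\C(X)$, $\lambda\in\C$, or $\omega=\pi^*\omega_E$ for a map $\pi$ onto an elliptic curve $E$ with holomorphic differential $\omega_E$.
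\end{lemma}

\begin{proof}
If $\omega$ is of none of these types, the equation has only finitely many nonconstant solutions in any differential field of finite transcendence degree over $\C$ \cite[sec.~2]{NPT}. Choose $i$ such that $u$ is algebraic over $F_{i+1}$ but not over $F_i$. Then $\phi$ is transcendental over $F_i$ and algebraic over $F_i(u)$. Adding constants to $\int\chi\,dz$, or to $\chi$ in $e^\chi$ and $\wp(\chi)$, gives differential automorphisms of $F_{i+1}$ over $F_i$ under which $\phi$ has infinitely many images. Their extensions to the algebraic closure therefore send $u$ to infinitely many solutions, a contradiction.
\end{proof}

\subsection{Balancing principle}\label{Balance}

Assume that $n\ge3$, the roots of $P$ are simple, $BC=0$, and a nonconstant solution of closed form exists. Rescale so that the nonzero one of $B,C$ equals $1$. Put $s=u^2$ if $B=0$ and $n$ is even, and $s=u$ otherwise. Up to a rescaling of $z$,
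\[
s'^2=s^2G(s),\qquad G=A+s^k+s^{-l},\qquad
(k,l)=\begin{cases}(m,2),&m\text{ odd},\\(m/2,1),&m\text{ even}.\end{cases}
\]
Here $k\ge3$ and the zeros of $G$ are simple. Put $M=k+l$. On the curve $X:Y^2=G(s)$ the differential $\omega=ds/(sY)$ is holomorphic. By Lemma~\ref{L1}, $\omega=\pi^*\omega_E$ for a map $\pi:X\to E$ of some degree $d$. After a translation on $E$, $\pi(s,-Y)=-\pi(s,Y)$. Then $\wp\circ\pi$ is a nonconstant rational function $F(s)$ with
\[
s^2G\,F'^2=4F^3-g_2F-g_3 .
\]
These conditions on $A,g_2,g_3$ and the coefficients of $F$ are polynomial equations and inequations over $\Q$. By the Nullstellensatz, all data may be assumed to be defined over a number field $K$, which will be enlarged when necessary.

Let $\hat h$ be the canonical height on $E$. For an algebraic point $\sigma$ of the $s$-line put $h(\sigma)=\frac2d\hat h(\pi Q)$, where $Q\in X$ lies over $\sigma$. Then $h\ge0$. Moreover, $h=0$ at the branch points of $X$, since these are sent to $2$-torsion points.

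For each place $v$ of $K$ let $n_v=[K_v:\Q_v]/[K:\Q]$, and let $\nu_v$ be the canonical probability measure on $E$ \cite{BP}. At an infinite place it is Haar measure. At a finite place it is a measure on the Berkovich curve \cite[ch.~4]{Ber} over $\C_v$: the point mass at the point of genus one if $E$ has good reduction, and Haar measure on the skeleton, a circle, if $E$ is a Tate curve. Put $\mu_v=\pi^*\nu_v/d$. The next lemma is a version of the generalized Mahler formula, cf.~\cite{PST}.

\begin{lemma}\label{L2}
For every nonzero $f\in K(s)$,
\begin{equation}\label{mahler}
\MM(f):=\sum_vn_v\int\log|f|_v\,d\mu_v=\sum_\sigma\ord_\sigma(f)\,h(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
The N\'eron functions $\lambda_v$, normalized as in \cite{BP}, satisfy $\sum n_v\lambda_v=\hat h$ away from the origin, and their translates have mean zero for $\nu_v$. Let $\phi$ be the norm of $f$ from $X$ to $E$, with divisor $\sum e_i(Q_i)$. Then $\log|\phi(Q)|_v+\sum e_i\lambda_v(Q-Q_i)$ is a constant $c_v$. Integration gives $c_v=d\int\log|f|_v\,d\mu_v$. The product formula at an algebraic point $Q$ gives $\sum n_vc_v=\sum e_i\hat h(Q-Q_i)$. This equals $\sum e_i\hat h(Q_i)$, because $\hat h$ is quadratic, $\sum e_i=0$ and $\sum e_iQ_i=0$.
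\end{proof}

If $k$ is odd, $\infty$ is a branch point, so that
\begin{equation}\label{bal1}
\MM(s)=h(0)\ge0 .
\end{equation}
For Theorem~\ref{T1}(b) a modified balance is needed. For $k\ge8$,
\begin{equation}\label{bal2}
\sum_vn_v\int T_v\,d\mu_v\ge0,\qquad
T_v=\log|s|_v+\frac4k\log|G|_v+\frac5{k^2-1}\log|As^l+1|_v .
\end{equation}
Indeed, $\MM(s)=h(0)-h(\infty)$ and $\MM(G)=-l\,h(0)-k\,h(\infty)$. For odd $k$ one has $h(\infty)=0$ and $\MM(As^l+1)\ge0$, which gives (\ref{bal2}).

For even $k$ one has $l=1$ and $h(0)=0$. Since $(Y-s^{k/2})(Y+s^{k/2})=A+1/s$, the divisor of $Y-s^{k/2}$ is
\[
(Q_1)-(Q_0)+\tfrac k2\big((\infty_+)-(\infty_-)\big),
\]
where $Q_0$ lies over $0$ and $Q_1$ over $-1/A$ (with $Q_1=\infty_+$ if $A=0$). Hence $\pi Q_1+k\,\pi(\infty_+)$ is a torsion point and $h(-1/A)=k^2h(\infty)$. Thus $\MM(As+1)=(k^2-1)h(\infty)$, and (\ref{bal2}) holds with equality.

The degree $d$ does not occur in (\ref{bal1}) and (\ref{bal2}). These inequalities will be contradicted by estimating the integrals place by place. Local estimates of canonical measures have been used for other problems on torsion points in \cite{BP,DKY}. A $2$-adic argument that excludes simultaneous torsion points is due to Stoll \cite{Sto}.

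\subsection{Periodic solutions to the BBM equation}\label{Periodic}

The index $v$ is omitted from absolute values, and $\xi=\log|s|$. First let $v$ be a finite place above the prime $p$.

\begin{lemma}\label{L3}
Open discs in $X$, and open annuli $U$ with $\res_U\omega=0$, have $\mu_v$-measure zero. If $\res_U\omega\ne0$ for some annulus $U$, then $E$ is a Tate curve, $\mu_v$ has no atoms, and $\mu_v|_U$ is a multiple of length measure on the skeleton of $U$. Any two nonzero residues on annuli have a rational ratio.
\end{lemma}

\begin{proof}
Let $U$ be a disc or an annulus with coordinate $\tau$. Suppose that $E$ has good reduction. As $U$ has no point of positive genus, $\pi(U)$ lies in a residue disc of $E$. There $\nu_v$ vanishes and $\omega_E$ has a primitive.

Now let $E=\mathbb{G}_m/q^{\mathbb{Z}}$. Since $U$ is simply connected, $\pi|_U$ lifts to a unit $f=\mathrm{const}\cdot\tau^j(1+f_1)$ with $|f_1|<1$, where $j=0$ for a disc. One has $\omega=\lambda\,df/f$ with $\lambda$ independent of $U$, so that $\res_U\omega=\lambda j$. If $j=0$, then $|f|$ is constant and $\pi(U)$ meets the circle in at most one point. Otherwise the preimage of the circle is the skeleton of $U$, which is mapped linearly with constant local degree $|j|$.
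\end{proof}

\begin{lemma}\label{L4}
Put $R_v=|32k|^{-1}$. At least one of the following statements holds.
\begin{itemize}
\item[(i)] $|4A|\le1$, and $\mu_v$ is carried by $|s|\le1$.
\item[(ii)] $|4A|>1$, $\mu_v$ is carried by $|s|^k\le|4A|$, and
$\int\xi\,d\mu_v\le-\frac12\big(\frac1l-\frac1k\big)\log|4A|$.
\item[(iii)] $|A|\le R_v$, and $\mu_v$ is carried by $|s|^k\le R_v$.
\end{itemize}
If $m$ satisfies condition (a) of Theorem~\ref{T1}, then (i) or (ii) holds.
\end{lemma}

\begin{proof}
Write $\alpha\sim\beta$ for $|\alpha/\beta-1|<1$. The binomial series for $\sqrt{1+f}$ converges for $|f|<|4|$. Hence, if $|4A|>1$, the annulus $|4A|^{-1/l}<|s|<|4A|^{1/k}$ lifts to two annuli in $X$, and on them
\begin{equation}\label{res0}
(\res\omega)^2\sim1/A .
\end{equation}
By Lemma~\ref{L3}, $E$ is then a Tate curve and $\xi$ is uniformly distributed on these annuli. Mass at smaller $|s|$ only lowers the mean of $\xi$. So (ii) holds as soon as $W=\{|s|^k\ge|4A|\}\subset X$ has measure zero.

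\emph{Case 1: $p$ odd, $|A|\le1$.} On $|s|>1$ the function $G/s^k$ is the square of a unit. This region lifts to one or two discs, and (i) follows.

\emph{Case 2: $p$ odd, $|A|>1$.} Apart from finitely many points, the region $|s|^k\ge|A|$ is a disjoint union of open discs and annuli without zeros of $G$, where each annulus is centred at a zero $s_0$ and lies in $|s-s_0|<|s_0|$. The discs lift to discs. On an annulus put $s=s_0(1+\tau)$ and $\epsilon=s_0^{-M}$. Then $s_0^k\sim-A$, $|\epsilon|<1$, $|\tau|<1$, and
\[
G=s_0^k\sum_{i\ge1}c_i\tau^i,\qquad c_i=\binom ki+\epsilon\binom{-l}i .
\]
One term $c_j\tau^j$ dominates on the annulus, so that $|c_i|<|c_j|$ for $i<j$. If $j$ is odd, the annulus lifts to a single annulus with coordinate $\sqrt\tau$, on which $\omega$ has no residue. If $j$ is odd for all the annuli, $\mu_v(W)=0$ and (ii) holds.

Suppose that $j$ is even for some annulus. Let $j'<j$ be the largest power of $p$ dividing both $j$ and $k$. Then $|\binom kj|\le|k/j'|=|\binom k{j'}|$. The inequality $|\epsilon|<|k/j'|$ would give $|c_{j'}|\ge|c_j|$. Hence $|\epsilon|\ge|k/j'|$ and $|c_j|\le|\epsilon|$. Now $|k-l\epsilon|=|c_1|<|\epsilon|$ shows that $l\epsilon\sim k$. In particular $p\mid k$ and $|A|<|s_0|^M=R_v$. The region $|s|^k>|A|$ lifts to discs, so (iii) holds.

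Furthermore, $c_2\sim kl/2$ has absolute value $|\epsilon|$, which forces $j=2$. The annulus lifts to two annuli with $(\res\omega)^2\sim1/(s_0^kc_2)\sim-2/(klA)$. By (\ref{res0}) and Lemma~\ref{L3}, $-kl/2\sim r^2$ for a rational number $r$. Since $kl/2$ equals $m$ or $m/4$, the number $-m$ is a square in $\Q_p$. This is excluded by condition (a).

\emph{Case 3: $p=2$.} Put $\tilde s=s(1+s^{-M})^{1/k}$, so that $Y^2=A+\tilde s^k$. The binomial series converges for $|s|^M>1$ if $k$ is odd, and for $|s|^M>|2k|^{-1}$ if $k$ is even. There $\tilde s$ is a coordinate with $|\tilde s|=|s|$.

Let $k$ be odd and $|4A|\le1$. With $Z=Y-\sqrt A$, the region $|s|>1$ is given by $\tilde s^k=Z^2(1+2\sqrt A/Z)$, $|Z|>1$. The last factor is the $k$-th power of a unit. So the region is a disc with coordinate $Z^{-1/k}$, and (i) holds.

Next let $|4A|>1$ if $k$ is odd, and $|4A|>|2k|^{-1}$ if $k$ is even. Then $W$ is isomorphic to an affinoid in the curve $Y^2=A+\tilde s^k$. With $Y=\sqrt A(1+2Z)$, the reduction of $W$ is $Z^2+Z=\sigma^k$, where $\sigma=\tilde s/(4A)^{1/k}$, up to birational equivalence. This equation is irreducible, so $W$ is connected and has a single Shilov boundary point. The curve is a quotient of a Fermat curve. Its Jacobian has complex multiplication and hence potentially good reduction \cite{ST}, so its Berkovich space has no loops. Thus $W$ is simply connected and $\pi|_W$ lifts to a unit $f$. The maximum principle for $f$ and $1/f$ shows that $|f|$ is constant. Hence $\mu_v(W)=0$, and (ii) holds.

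Finally let $k$ be even and $|4A|\le|2k|^{-1}$. This does not occur under condition (a). For $|s|^k>R_v$ one has $|G/s^k-1|<|4|$. This region lifts to two discs, and (iii) holds.
\end{proof}

At an infinite place put $s=e^{\xi+i\theta}$. The image of $\mu_v$ on the $s$-line is proportional to $|\omega|^2=d\xi\,d\theta/|G|$, where $A$ stands for one of its complex conjugates over $\Q$.

\begin{lemma}\label{L5}
For every $A\in\C$ such that $G$ has simple zeros, $\iint\xi\,|G|^{-1}d\xi\,d\theta<0$.
\end{lemma}

\begin{proof}
With $g=s^k+s^{-l}$, the substitution $w=g(s)$ turns the integral into
\[
\int_\C\ \sum_{g(s)=w}\frac{\log|s|}{|sg'(s)|^2}\ \frac{d^2w}{|A+w|}.
\]
It will be shown that the inner sum is negative for every noncritical $w\ne0$. For a root $s$ of $g(s)=w$ put
\[
\zeta=s^k/w,\qquad L=M\log|s|,\qquad\beta=\re\zeta-l/M .
\]
Then $1-\zeta=s^{-l}/w$ and $sg'=Mw(\zeta-l/M)$. The residue theorem for $ds/(s(g-w))$ gives $\sum1/(\zeta-l/M)=0$, and the real part of this yields $\sum\beta/|sg'|^2=0$. It is therefore enough to find $\lambda>0$ with $\beta>\lambda L$ at all roots.

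Put $\kappa=(k-l)/M\ge\frac15$ and $\gamma=|w|^{-2}$. Then $|\zeta|^2=\gamma e^{(\kappa+1)L}$ and $|1-\zeta|^2=\gamma e^{(\kappa-1)L}$. Subtraction and the triangle inequality give
\begin{equation}\label{tri}
\beta=\frac\kappa2+\gamma e^{\kappa L}\sinh L,\qquad
4\sinh^2\frac L2\le\frac1{\gamma e^{\kappa L}}\le4\cosh^2\frac L2 .
\end{equation}
In particular $\beta>0$ if $L\ge0$. Write $\beta=L\psi(L)$ for $L\ne0$. The number $\lambda$ exists provided $\psi(-r)<\psi(L)$ whenever $-r<0<L$ are values taken at two roots. There are three cases.

If $L\ge r$, then $\psi(L)>\gamma\sinh(r)/r>\psi(-r)$.

If $L<r$ and $\sinh r\ge5$, then $\coth\frac r2-\tanh\frac r2=2/\sinh r\le2\kappa$, and (\ref{tri}) gives
\[
\psi(L)\ge\frac{\kappa+\tanh(L/2)}{2L}>\frac{\kappa+\tanh(r/2)}{2r}
\ge\frac{\coth(r/2)-\kappa}{2r}\ge\psi(-r).
\]

If $L<r$ and $\sinh r<5$, then $r<\frac73$ and $\psi(L)>\gamma+\kappa/(2r)$. It suffices to show that $\gamma e^{-\kappa r}(\sinh r-re^{\kappa r})\le\kappa$. By (\ref{tri}), $\gamma e^{-\kappa r}\le1/(2\cosh r-2)$. Since $\kappa\ge\frac15$, the claim follows from
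\[
\sinh r-re^{r/5}-\tfrac25(\cosh r-1)\le r^2\Big(-\frac25+\frac{11r}{75}+\frac{(r-2)r^2}{120}\Big)<0 .
\]
Here $e^{r/5}\ge1+r/5+r^2/50$ has been used, and the negative terms $\frac{r^{2i}}{(2i)!}\big(\frac r{2i+1}-\frac25\big)$, $i\ge3$, have been dropped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
The number $k$ is odd. By Lemma~\ref{L4}, $\int\xi\,d\mu_v\le0$ at all finite places. By Lemma~\ref{L5}, this integral is negative at all infinite places. Thus $\MM(s)<0$, contrary to (\ref{bal1}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
Let $k$ be large. All implied constants are absolute and effective. One has
\[
T_v=\Big(1-\frac{4l}k\Big)\xi+\frac4k\log|s^M+As^l+1|+\frac5{k^2-1}\log|As^l+1| .
\]
Let $v$ be finite and $t_v=\log|4|^{-1}$. In case (i) of Lemma~\ref{L4}, $T_v\le O(t_v/k)$. In case (ii) both polynomials are bounded by $|A|^2$, so that
\[
\int T_v\,d\mu_v\le\big(-\tfrac14+O(1/k)\big)\log|4A|+O(t_v/k)\le O(t_v/k).
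\]
In case (iii) they are bounded by $R_v^{1+l/k}$, so that $T_v\le(5/k+O(k^{-2}))\log R_v$. Since $\sum n_v\log R_v=\log(32k)$, the finite places contribute at most
\[
\delta=(5\log k+c_1)/k
\]
to (\ref{bal2}), with an absolute constant $c_1$. The weights of the infinite places add up to $1$. A contradiction therefore results once it is shown that
\[
I=\iint\frac{T+\delta}{|G|}\,d\xi\,d\theta<0
\]
for all complex $A$, where $T$ is formed with the ordinary absolute value.

Put $\rho=\max(4,|A|)$, $\Lambda=\log\rho$ and $\eta=(\Lambda+\log k)/k$. Then $\eta/\Lambda\to0$ as $k\to\infty$, uniformly in $A$. The triangle inequality gives $T+\delta\le(1-8/k)\xi+O(\eta)$ for $\xi\le0$, and $T+\delta\le6\xi+O(\eta)$ for $\xi\ge0$. Hence $T+\delta\le\xi/2$ for $\xi\le-c_2\eta$, with an absolute constant $c_2$.

The region $\xi\le-c_2\eta$ contains the strip $-\Lambda/2\le\xi\le-\Lambda/4$, where $|G|\le3\rho$. It contributes at most $-\pi\Lambda^2/(48\rho)$ to $I$.

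For $\xi\ge\xi_1=\log(4\rho)/k$ one has $|G|\ge e^{k\xi}/2$. This region contributes at most $O(\eta/(k\rho))$.

The remaining strip $-c_2\eta<\xi<\xi_1$ has area $O(\eta)$, and $T+\delta\le O(\eta)$ on it. Its part with $|G|\ge\rho/4$ contributes at most $O(\eta^2/\rho)$. Let $S$ be its part with $|G|<\rho/4$.

If $|A|\ge4$, then on $S$ one has $|s|^{-l}\le\rho/3\le|s|^k$ and $|sG'|\ge(k-2)\rho/3$. The substitution $w=G(s)$, of degree $M$, gives $\iint_S|G|^{-1}=O(1/(k\rho))$. So $S$ contributes at most $O(\eta/(k\rho))$.

If $|A|<4$, then $\rho=4$, and on $S$
\[
T+\delta\le\frac{5\log k+O(1)}k+\frac4k\log|G|
=\frac4k\log\big(O(k^{5/4})|G|\big)\le O(k^{1/4})\,|G| .
\]
So $S$ contributes at most $O(k^{-3/4}\log k)$.

Altogether $I\le-(\pi/48-o(1))\Lambda^2/\rho$, uniformly in $A$.
\end{proof}

\subsection{Solitary solutions to the BBM equation}\label{Solitary}

The classical fact used here is that a logarithmic differential $df/f$ has purely imaginary periods.

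\begin{proof}[Proof of Theorem~\ref{T2}]
In the listed cases, (\ref{sol1}) and (\ref{sol2}) are solutions of closed form. Conversely, let $(B,C)\ne(0,0)$ and assume that such a solution exists. Multiple roots of $P$ are nonzero, so their multiplicity is at most three. They are roots of $NP-uP'=nAu^2+(n+1)Bu+NC$, so there are at most two of them. Hence $P$ is not a square and Lemma~\ref{L1} applies. Rescale so that $u=1$ is a multiple root. Then
\begin{gather*}
P=(u-1)^2\big(R(u)-w_0\big),\qquad w_0\in\C,\\
R(u)=\sum_{i=1}^n\binom N{i+2}(u-1)^i=\sum_{i=0}^n(n+1-i)u^i-\binom N2 .
\end{gather*}

\emph{Step 1: a necessary condition.} If $w_0=0$, the root is triple and $\omega$ has a double pole. Then $\omega=df$, so that $P$ has no double root. A triple root $u_0$ satisfies $2A=-N(N-1)u_0^n$ and $B=Nnu_0^{n+1}$, and is therefore unique. Thus $f$ has degree one and $df$ has no zero. But $\omega$ vanishes at infinity for $n\ge3$.

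Hence $w_0\ne0$. By complex conjugation it may be assumed that $w_0$ lies in the closure of the upper half-plane $\HH$. The differential $\sqrt{w_0}\,\omega$ has residues $\pm i$ over $u=1$. So $\omega=\lambda\,df/f$ with $\sqrt{w_0}\lambda\in i\Q$, and
\begin{equation}\label{harm}
\im(\sqrt{w_0}\,\omega)=dH,
\end{equation}
where $H$ is a real multiple of $\log|f|$. The function $H$ is single-valued and can be normalized to be odd under $y\mapsto-y$.

\emph{Step 2: inverse branches of $R$.} With $b=3\binom N3$, differentiation gives
\begin{gather}
D:=(u-1)R'(u)=(1-1/u)(NR+b)-2R,\label{D}\\
(u-1)^3R'(u)=nu^N-Nu^{N-1}+Nu-n .\label{Rp}
\end{gather}
The Fej\'er--Luk\'acs sum
\[
\im R(e^{i\theta})=\frac{(n+1)\sin\theta-\sin(n+1)\theta}{4\sin^2(\theta/2)}
\]
is negative for $-\pi<\theta<0$. By the maximum principle, the set $\Omega=\{\im u<0,\ \im R(u)>0\}$ lies outside the unit disc. By (\ref{D}), $D=0$ implies $u=(NR+b)/(nR+b)$. Therefore $D\ne0$ wherever $\im u<0\le\im R(u)$.

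Thus $R:\Omega\to\HH$ is proper and unramified. Its inverse branches $u_j(w)$, $n/2\le j\le n-1$, are asymptotic to $e^{2\pi ij/n}w^{1/n}$ at infinity. They extend continuously to $\overline\HH$, with $\im u_j\le0$ and $|u_j|\ge1$.

At a real value of $u_j$ one must have $R'\le0$. Now $R'>0$ for $u\ge1$, and by (\ref{Rp}) also for $u\le-1$ if $n$ is odd. For even $n$, $R'$ is negative on $(-\infty,-1)$ and has a simple zero at $-1$. This half-line borders only the branch $j=n/2$. Put $D_j(w)=D(u_j(w))$. For $j>n/2$ it follows that $\im u_j<0$ and $D_j\ne0$ on all of $\overline\HH$. The function $D_{n/2}$ vanishes only at $w_*=R(-1)$, like $(w-w_*)^{1/2}$.

\emph{Step 3: the sign of the integrals.} Define
\begin{equation}\label{J}
J_j(w)=2\sqrt w\int_0^\infty\frac{d\sigma}{D_j(w+\sigma^2)}
=2\int_0^\infty\frac{w\,d\sigma}{D_j\big(w(1+\sigma^2)\big)} ,
\end{equation}
with the principal square root. The two forms agree by Cauchy's theorem. The function $J_j$ is holomorphic in $\HH$ and tends to $\pi/n$ at infinity, because $D_j(w)/w\to n$. It is continuous on $\overline\HH$ with $J_j(0)=0$, except that $J_{n/2}$ may grow logarithmically at $w_*$. The claim is
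\begin{equation}\label{sign}
\im J_j>0\ \text{ on }\overline\HH\setminus\{0\}\quad(j>n/2),\qquad
\im J_{n/2}\ge0\ \text{ on }\overline\HH\setminus\{w_*\}.
\end{equation}
By the Phragm\'en--Lindel\"of principle it suffices to check this for real $w$.

Let $w>0$ or $w\le-b/N$. In the second integral $w'=w(1+\sigma^2)$ satisfies $N+b/w'>0$. By (\ref{D}),
\[
\im\frac{D_j(w')}{w'}=\Big(N+\frac b{w'}\Big)\frac{\im u_j}{|u_j|^2}\le0,
\]
with strict inequality for $j>n/2$. This gives (\ref{sign}).

Let $-b/N<w<0$. Then $\sqrt w=i\sqrt{|w|}$, and by the first integral it suffices to show that $\re D_j(w')\ge0$ for $w'>-b/N$, strictly for $w'\ne0$. For $w'\le0$ this follows from (\ref{D}) and $|u_j|\ge1$. For $w'>0$ choose $r>1$ with $R(r)=w'$. The polynomial $R+\binom N2$ has positive coefficients, so $|u_j(w')|\ge r$. Now (\ref{D}) gives $\re D_j(w')\ge(r-1)R'(r)>0$.

\emph{Step 4: conclusion.} Suppose that $D_j(w_0)\ne0$. The path
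\[
u=u_j(w_0+\sigma^2),\qquad y=(u-1)\sigma,\qquad0\le\sigma\le\infty,
\]
leads from a simple root of $P$, where $H=0$, to a point at infinity. The integral of $\sqrt{w_0}\,\omega$ along it is $J_j(w_0)$. By (\ref{harm}), $\im J_j(w_0)$ is the value of $H$ at the end point.

For odd $n$ the end point is fixed by $y\mapsto-y$. Hence $\im J_{n-1}(w_0)=0$, contrary to (\ref{sign}). For even $n$ one has $y/u^{N/2}\to(-1)^j$, so consecutive paths end at opposite points. Hence
\[
\im J_{n-1}(w_0)+\im J_{n-2}(w_0)=0,
\]
again contrary to (\ref{sign}). The only case not covered is $D_{n-2}(w_0)=0$, that is, $n=4$ and $w_0=w_*$. Then $P'(1)=P'(-1)=0$, which gives $B=0$.
\end{proof}

\section{Consequences for some ad-hoc methods}\label{Relation}

In the approach of \cite{Nic}, $u$ is a power of a polynomial in a function $f$ for which $f'^2$ is a quartic in $f$. Every such $u$ has a closed form. So have the functions produced by the ansaetze of \cite{Waz}, by the factorization of \cite{Est}, and by any finite expansion in Jacobian functions. Theorems~\ref{T1} and \ref{T2} therefore limit all these methods at once, whatever the order of the ansatz. The outcome is collected in tab.~\ref{Tab}.

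\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Constants & Power $n\ge3$ & Closed forms\\\hline\hline
$B=C=0$ & all & (\ref{sol1})\\
$B=0$, $C\ne0$ & $n=4$ & (\ref{sol2})\\
any other $P$ with a multiple root & all & none\\
$B=0$, $C\ne0$ & squarefree, or $n\ge m_0$ & none\\
$B\ne0$, $C=0$ & odd and squarefree, or $2n\ge m_0$ & none\\\hline
\end{tabular}
\caption{\label{Tab}Nonconstant solutions of closed form to eq.~(\ref{basic}).}
\end{table}

The background of a solitary wave or kink is a multiple root of $P$. For $n\ge3$, $n\ne4$, the only such wave of closed form is therefore, up to translation,\footnote{The preprint of \cite{Nic} has $(n+4)/4$ and $n/4$ in place of $(n+2)/2$ and $n/2$. The constants given here follow from (\ref{sol1}).}
\[
u^n=\frac{(n+1)(n+2)(c-1)}{2a}\,\sech^2\Big(\frac n2\sqrt{c-1}\,(x-ct)\Big).
\]
For $n=4$ the kink with $P=(u^2-u_0^2)^2(u^2+2u_0^2)$ has to be added. For all other waves on a nonzero background with $n\ge3$, the quadratures of \cite{Anc} cannot be inverted in closed form.

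The real periodic members of (\ref{sol1}) are singular. Hence, for squarefree $n\ge3$ and for $n\ge m_0$, no nonconstant smooth periodic wave with $B=0$ has a closed form, whatever its speed and energy.

\section{Summary}\label{Summary}

The solitary waves and kinks of closed form of eq.~(\ref{pde}) have been determined for all $n\ge3$ and all integration constants. For a vanishing first integration constant, the known solutions have been shown to exhaust all travelling waves of closed form if $n\ge3$ is squarefree or sufficiently large. A corresponding result holds for vanishing energy. In the periodic case an elliptic reduction of any degree would violate the nonnegativity of the canonical height.

Two cases with simple roots of $P$ are not decided here. The first is $BC\ne0$. The second consists of the finitely many $m$ with $4<m<m_0$ that fail condition (a), beginning with $m=8$. A numerical value of $m_0$ has not been worked out.

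\end{document}
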